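\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Estimates on almost Hermitian manifolds]{A short proof of the a priori estimates for fully non-linear elliptic equations on compact almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

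\begin{abstract}
We give a short proof of the $C^{2,\alpha}$ estimate of Chu--Huang--Zhang for concave equations that admit a $\mathcal{C}$-subsolution on a compact almost Hermitian manifold. The real Hessian is bounded by comparing two second derivative tests whose third order terms cancel. We also prove the required Liouville theorem directly, without induction on the dimension.
\end{abstract}
\maketitle

\section{Introduction}

Consider a compact connected almost Hermitian manifold $(M,\chi,J)$ with $\dim_{\mathbb{R}}M=2n$, and a smooth real $(1,1)$-form $\omega$ on it. Each smooth function $u$ determines the form
\[
\omega_{u}=\omega+\ddbar u=\omega+\tfrac12(dJdu)^{(1,1)}.
\]
We list the eigenvalues of a real $(1,1)$-form $\vt$ relative to $\chi$ in decreasing order, as a vector $\mu(\vt)\in\mathbb{R}^{n}$. This paper concerns the equation
\begin{equation}\label{eq}
F(\omega_{u}):=f(\mu(\omega_{u}))=h,\qquad \mu(\omega_{u})\in\Gamma.
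\end{equation}
Here $h\in C^{\infty}(M)$, the set $\Gamma\subsetneq\mathbb{R}^{n}$ is an open convex symmetric cone with vertex $0$ which contains the positive orthant $\Gamma_{n}$, and $f\in C^{\infty}(\Gamma)$ is symmetric. The structure conditions are those of Sz\'ekelyhidi \cite{Sz}:
\begin{enumerate}[(i)]
\item $f$ is concave, and each $f_{i}=\de f/\de\mu_{i}$ is positive;
\item $\sup_{\de\Gamma}f:=\sup_{\nu\in\de\Gamma}\limsup_{\mu\to\nu}f(\mu)<\inf_{M}h$;
\item $f(t\mu)\to\sup_{\Gamma}f$ as $t\to\infty$, for every $\mu\in\Gamma$.
\end{enumerate}

Equations of this kind go back to Yau \cite{Yau} for the complex Monge--Amp\`ere operator, and to Caffarelli--Nirenberg--Spruck \cite{CNS} for general $f$ on Euclidean domains. For the complex Hessian equation on K\"ahler manifolds, Hou--Ma--Wu \cite{HMW} bounded the complex Hessian by the square of the gradient, and Dinew--Ko{\l}odziej \cite{DK} closed the estimates with a Liouville theorem. Sz\'ekelyhidi \cite{Sz} carried out this scheme for \eqref{eq} on Hermitian manifolds, assuming a subsolution condition related to that of Guan \cite{Guan}.

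For non-integrable $J$, Chu--Tosatti--Weinkove \cite{CTW} solved the Monge--Amp\`ere equation by estimating the full real Hessian. Building on this work and on Chu--McCleerey \cite{CM}, Chu--Huang--Zhang \cite{CHZ} treated the general equation \eqref{eq}. Huang--Zhang \cite{HZ} then allowed linear gradient terms.

Recently, gradient estimates without blowup were obtained by Chu--Liu \cite{CL} and Huang--Zhang--Zhang \cite{HZZ} for the complex Hessian equation on K\"ahler manifolds, and by Guo--Song \cite{GS} for concave equations with an admissible subsolution on Hermitian manifolds. These results require $J$ to be integrable, so they do not cover the main theorem of \cite{CHZ}. Our purpose is to give a simple proof of that theorem.

\begin{theorem}[Chu--Huang--Zhang {\cite[Theorem 1.1]{CHZ}}]\label{main}
Assume that \eqref{eq} has a $\mathcal{C}$-subsolution $\ul{u}$ (Definition \ref{sub}). Then every smooth solution $u$, normalized by $\sup_{M}(u-\ul{u})=0$, satisfies
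\[
\|u\|_{C^{2,\alpha}(M,\chi)}\leq C\qquad\text{for each }\alpha\in(0,1),
\]
with $C$ determined by $\alpha$, $\ul{u}$, $h$, $\omega$, $f$, $\Gamma$ and $(M,\chi,J)$.

More precisely, $\ul{u}$, $h$ and $\omega$ enter only through upper bounds for $\|\ul{u}\|_{C^{4}}$, $\|h\|_{C^{2}}$ and $\|\omega\|_{C^{2}}$, a compact interval $I\subset(\sup_{\de\Gamma}f,\sup_{\Gamma}f)$ containing $h(M)$, and the subsolution constants $\delta,R$ of Lemma \ref{delta R}.
\end{theorem}

The interval $I$ exists whenever there is a solution, by (ii) and because $f$ has no maximum. In \cite[Section 6]{CHZ}, this estimate and the continuity method are used to solve the complex Hessian equation and the Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions. We do not repeat that deduction.

Our proof has the same stages as the one in \cite{CHZ}: a bound for $u$, the inequality
\begin{equation}\label{quadratic}
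\sup_{M}|\nabla^{2}u|\leq C\Big(1+\sup_{M}|\nabla u|^{2}\Big),
\end{equation}
a blowup argument, and Evans--Krylov theory. The difficulty lies in \eqref{quadratic}. In \cite{CHZ} the largest eigenvalue $\lambda_{1}$ of $\nabla^{2}u$ is perturbed and $\log\lambda_{1}$ is differentiated twice. This produces a negative term quadratic in $\nabla^{3}u$. That term is split into pieces by means of three index sets, and is absorbed by three different positive terms in several cases and subcases.

In the proof below no term quadratic in $\nabla^{3}u$ appears, and there are no such cases. Suppose that $\vp$ touches $\log\lambda_{1}$ from above at a point, and let $V$ be a unit eigenvector for $\lambda_{1}$ there. We use two families of functions of one variable, each with a minimum at $0$.
\begin{enumerate}[(a)]
\item By concavity, a weighted trace of $\omega_{u}$ in \emph{any} unitary frame $\{e_{\alpha}(t)\}$ along the geodesic in the direction $V$ lies above $h$ plus a constant. We let the frame rotate, with initial velocities $Y_{\alpha}$.
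\item Along the geodesic in the direction $e_{\alpha}$, we have $e^{\vp}|X|^{2}\geq\nabla^{2}u(X,X)$ for \emph{any} extension $X$ of $V$. We give $X$ the same initial velocity $Y_{\alpha}$.
\end{enumerate}
The second derivative tests for (a) and (b) contain the same third and fourth derivatives of $u$ with opposite signs. One explicit choice of rotation then removes the leading part of the remaining term quadratic in $\nabla\vp$. The failure of $J$ to be parallel only adds a bounded vector to $Y_{\alpha}$ and a first order term to the equation. The outcome is Proposition \ref{key}, and \eqref{quadratic} follows from it by one application of the maximum principle.

Both freedoms have a history. Choosing the derivative of the test vector is the idea behind Andrews' tensor maximum principle \cite{And}. Symmetries and infinitesimal rotations were used for second derivative bounds by Bedford--Taylor \cite{BT}, Caffarelli--Nirenberg--Spruck \cite{CNS} and Krylov \cite{Kry}. Skew-Hermitian matrices enter a recent real Hessian estimate of Gao--Ma--Yu--Zhang \cite{GMYZ} on domains in $\mathbb{C}^{n}$. Our contribution is to couple (a) and (b) through the rotation \eqref{P S}. The test function is a pared-down version of those in \cite{CTW,CHZ}, and the choice of a parameter $\ve$ proportional to $e^{Au}$ also comes from there.

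The blowup argument needs a Liouville theorem, which \cite{CHZ} quotes from \cite[Theorem 20]{Sz}. We include a one-page proof of the case required. The zero order estimate and the Evans--Krylov step follow known arguments. The outside results we use are all classical: facts on Hermitian matrices, the weak Harnack inequality, and the Evans--Krylov--Caffarelli and Schauder estimates.

Section \ref{prelim} fixes the notation and records what we need from concavity and from the subsolution. Section \ref{zero} bounds $u$, Section \ref{second} proves \eqref{quadratic}, and Section \ref{final} contains the Liouville theorem and the end of the proof.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
A constant is \emph{uniform} if it depends only on the data listed in Theorem \ref{main}. The letter $C$ and the symbol $O(\cdot)$ refer to uniform constants. Let $\langle X,Y\rangle=\chi(X,JY)$ be the Riemannian metric and $\nabla$ its Levi-Civita connection. All tangent vectors are real. A \emph{unitary frame} is an orthonormal basis $\{e_{\alpha}\}_{\alpha=1}^{2n}$ with $e_{n+i}=Je_{i}$ for $1\leq i\leq n$. In such a frame, a real $(1,1)$-form $\vt$ is a Hermitian matrix with diagonal entries $\vt(e_{i},Je_{i})$.

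Since $(Jd\vp)(X)=-d\vp(JX)$, expressing $d$ through $\nabla$ gives
\begin{equation}\label{ddbar}
\ddbar\vp(X,JX)=\tfrac12\big(\nabla^{2}\vp(X,X)+\nabla^{2}\vp(JX,JX)\big)+d\vp(B(X,X)).
\end{equation}
Here $B$ is the vector-valued symmetric bilinear form with
\[
B(X,X)=\tfrac12\big((\nabla_{JX}J)X-(\nabla_{X}J)JX\big)=B(JX,JX).
\]
For a solution $u$, define the symmetric tensors
\[
H=\nabla^{2}u,\qquad E(X,Y)=\omega(X,JY)+du(B(X,Y)),\qquad W=H+E.
\]
Then
\begin{equation}\label{W}
\omega_{u}(X,JX)=\tfrac12\big(W(X,X)+W(JX,JX)\big).
\end{equation}
We also regard $H$ as an endomorphism, with largest eigenvalue $\lambda_{1}$.

When working at a point $x_{0}$, we put $\mu=\mu(\omega_{u}(x_{0}))$ and fix a unitary frame at $x_{0}$ with $\omega_{u}(e_{i},Je_{i})=\mu_{i}$. We write $\vp_{\alpha}=d\vp(e_{\alpha})$, $\nabla_{\alpha}=\nabla_{e_{\alpha}}$, and
\begin{gather*}
a_{i}=a_{n+i}=\tfrac12f_{i}(\mu),\qquad b=\sum_{\alpha}a_{\alpha}B(e_{\alpha},e_{\alpha}),\\
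\cF=\sum_{\alpha}a_{\alpha},\qquad \cG=\sum_{\alpha}a_{\alpha}|He_{\alpha}|^{2}.
\end{gather*}
Thus $|b|\leq C\cF$. Note that $J$ permutes the $e_{\alpha}$ up to sign and preserves the weights $a_{\alpha}$. The linearized operator at $x_{0}$ is
\[
L\vp=\sum_{i}f_{i}(\mu)\,\ddbar\vp(e_{i},Je_{i})
=\sum_{\alpha}a_{\alpha}\nabla^{2}\vp(e_{\alpha},e_{\alpha})+d\vp(b).
\]

\subsection{Concavity}
We use two facts on Hermitian matrices \cite[Chapter 4]{HJ}. By Schur's theorem, the diagonal is a convex combination of permutations of the vector of eigenvalues. By the min-max principle, adding a non-negative matrix does not decrease any of the ordered eigenvalues. Note also that $\Gamma+\overline{\Gamma}_{n}\subset\Gamma$.

\begin{lemma}\label{support}
Let $\mu\in\Gamma$. Let $\vt$ be a real $(1,1)$-form at some point with $\mu(\vt)\in\Gamma$, and let $\{e_{\alpha}\}$ be any unitary frame at that point. Then
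\[
F(\vt)\leq f(\mu)+\sum_{i}f_{i}(\mu)\big(\vt(e_{i},Je_{i})-\mu_{i}\big).
\]
\end{lemma}

\begin{proof}
By Schur's theorem, symmetry and concavity, the diagonal $d$ of $\vt$ lies in $\Gamma$ and $F(\vt)\leq f(d)$. The graph of $f$ lies below its tangent plane at $\mu$.
\end{proof}

The next lemma is standard; compare \cite{CNS} and \cite[Lemma 9]{Sz}. Put $\one=(1,\ldots,1)$.

\begin{lemma}\label{structure}
Every $\mu\in\Gamma$ has $\sum_{i}\mu_{i}>0$. If moreover $f(\mu)\in I$, then
\[
\sum_{i}f_{i}(\mu)\geq C^{-1},\qquad \dist(\mu,\de\Gamma)\leq C.
\]
\end{lemma}

\begin{proof}
Summing over permutations shows that $(\sum_{i}\mu_{i})\one\in\Gamma$. If $\sum_{i}\mu_{i}\leq0$, then $0\in\Gamma$, which would force $\Gamma=\mathbb{R}^{n}$.

For $\nu\in\Gamma$ and $t>0$ we have $f(t\nu)\leq f(\mu)+Df(\mu)\cdot(t\nu-\mu)$. Letting $t\to\infty$ and using (iii), we get $Df(\mu)\cdot\nu\geq0$. By (iii) again, fix $t_{0}>0$ with $c=f(t_{0}\one)-\max I>0$. Then $Df(\mu)\cdot(t_{0}\one-\mu)\geq c$. Hence $t_{0}\sum_{i}f_{i}(\mu)\geq c$ and $\mu-t_{0}\one\notin\Gamma$.
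\end{proof}

In particular, \eqref{W} shows that $\tr W>0$, and so
\begin{equation}\label{trace}
\tr H+du(\tr B)\geq-C.
\end{equation}

\subsection{$\mathcal{C}$-subsolution}

\begin{defn}[\cite{Sz}]\label{sub}
A function $\ul{u}\in C^{\infty}(M)$ is a \emph{$\mathcal{C}$-subsolution} of \eqref{eq} if
\[
\big\{\nu\in\Gamma:\ f(\nu)=h(x),\ \nu-\mu(\omega_{\ul{u}}(x))\in\Gamma_{n}\big\}
\]
is a bounded set for every $x\in M$.
\end{defn}

It is not assumed that $\mu(\omega_{\ul{u}})\in\Gamma$. Put $\Gamma^{\sigma}=\{\nu\in\Gamma:f(\nu)>\sigma\}$, so that $\Gamma^{\sigma}+\overline{\Gamma}_{n}\subset\Gamma^{\sigma}$.

\begin{lemma}\label{delta R}
For a $\mathcal{C}$-subsolution $\ul{u}$ there are $\delta,R>0$ such that
\[
\mu(\omega_{\ul{u}}-\delta\chi+\vt)\in\Gamma^{h(x)}
\]
for every $x\in M$ and every $(1,1)$-form $\vt\geq0$ at $x$ with $\tr_{\chi}\vt\geq R$.
\end{lemma}

\begin{proof}
Write $\ul{\mu}=\mu(\omega_{\ul{u}})$ and $\mathbf{e}=(1,0,\ldots,0)$, and fix $x$. By (ii), the boundary of $\Gamma^{h(x)}$ in $\mathbb{R}^{n}$ lies in $\{\nu\in\Gamma:f(\nu)=h(x)\}$. For large $r$, the ray $\ul{\mu}(x)+r\mathbf{e}+s\one$, $s>0$, therefore misses this boundary. By (iii) it lies in $\Gamma^{h(x)}$ for large $s$, hence for all $s>0$. Its endpoint thus lies in $\Gamma$ and has $f\geq h(x)$. Since $f_{1}>0$, we obtain $\ul{\mu}(x)+(r+1)\mathbf{e}\in\Gamma^{h(x)}$.

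It follows that the increasing open sets $\{x:\ul{\mu}(x)-k^{-1}\one+k\mathbf{e}\in\Gamma^{h(x)}\}$, $k\in\mathbb{N}$, cover $M$. So one of them equals $M$, and for this $k$ we take $\delta=1/k$. The $i$-th eigenvalue of $\omega_{\ul{u}}-\delta\chi+\vt$ is at least $\ul{\mu}_{i}-\delta$, and the largest one is at least $\ul{\mu}_{n}-\delta+R/n$. Hence $R=n(k+\sup_{M}(\ul{\mu}_{1}-\ul{\mu}_{n}))$ works.
\end{proof}

\begin{remark}
In \cite{Sz,CHZ} a subsolution is measured by constants $\delta,R_{0}$ with $(\ul{\mu}-\delta\one+\Gamma_{n})\cap\de\Gamma^{h(x)}\subset B_{R_{0}}(0)$. The ray argument applied to $\ul{\mu}-\delta\one$ gives Lemma \ref{delta R} with this $\delta$, and with $R$ bounded in terms of $n$, $\delta$, $R_{0}$ and $\|\omega_{\ul{u}}\|_{C^{0}}$. So our constants are controlled by theirs.
\end{remark}

From now on we replace $\omega$ by $\omega_{\ul{u}}$ and $u$ by $u-\ul{u}$. Thus
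\[
\ul{u}=0,\qquad \sup_{M}u=0.
\]
The following inequality takes the place of the alternative in \cite[Theorem 2.18]{Guan} and \cite[Proposition 6]{Sz}.

\begin{proposition}\label{Lu}
At any point where $\lambda_{1}>0$,
\[
Lu\leq-\delta\cF+\frac{2R}{\lambda_{1}^{2}}\,\cG.
\]
\end{proposition}

\begin{proof}
Let $f_{j}$ be the smallest of the $f_{i}(\mu)$. Let $\vt$ be diagonal in our frame, with $j$-th entry $R$ and the other entries $0$. Lemmas \ref{delta R} and \ref{support} give
\[
h<F(\omega-\delta\chi+\vt)\leq h-Lu-\delta\cF+Rf_{j}.
\]
Finally, $\cG\geq\frac12f_{j}\sum_{\alpha}|He_{\alpha}|^{2}\geq\frac12f_{j}\lambda_{1}^{2}$.
\end{proof}

\section{Zero order estimate}\label{zero}

The argument of this section is B{\l}ocki's \cite{Bl}, in the form used in \cite{Sz,CTW,CHZ}.

\begin{proposition}\label{C0}
We have $\sup_{M}|u|\leq C$.
\end{proposition}

\begin{proof}
By \eqref{trace}, the function $w=-u\geq0$ satisfies $\Delta w+dw(\tr B)\leq C$. The weak Harnack inequality \cite[Theorem 8.18]{GT} gives $\int_{U}w\leq C(1+\inf_{U}w)$ for each $U$ in a fixed finite cover of $M$ by small coordinate balls. Start from a ball in which $w$ has a zero, and pass from ball to overlapping ball. Since $M$ is connected, we obtain $\int_{M}|u|\leq C$.

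Let $m=\inf_{M}u$. Take normal coordinates at a minimum point, rescaled by a fixed factor so that they are defined on the closed unit ball $\overline{B}_{1}$. For $\ve\in(0,1)$ put $v=u+\ve|x|^{2}$ and
\[
\Sigma=\{x\in B_{1}:\ |Dv|<\ve,\ D^{2}v\geq0,\ v\leq m+\ve\}.
\]
We have $v(0)=m$, and $v\geq m+\ve$ on $\de B_{1}$. So for $|\xi|<\ve$ the function $v-\xi\cdot x$ attains its minimum in the interior, at a point of $\Sigma$ where $Dv=\xi$. By the area formula,
\[
|B_{\ve}|\leq\int_{\Sigma}\det D^{2}v.
\]
On $\Sigma$ we have $|Du|\leq3\ve$ and $D^{2}u\geq-2\ve\,\mathrm{Id}$. By \eqref{ddbar}, we can fix a uniform $\ve$ such that $\vt=\ddbar u+\delta\chi\geq0$ on $\Sigma$. Since $F(\omega-\delta\chi+\vt)=h$, Lemma \ref{delta R} forces $\tr_{\chi}\vt<R$. This bounds the trace, and hence the determinant, of the non-negative matrix $D^{2}v$ on $\Sigma$. Thus $|\Sigma|\geq C^{-1}$. As $u\leq m+1$ on $\Sigma$, the bound for $\int_{M}|u|$ gives $m\geq-C$.
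\end{proof}

\section{Second order estimate}\label{second}

Put $K=1+\sup_{M}|\nabla u|^{2}$. The goal of this section is \eqref{quadratic}.

\begin{theorem}\label{C2}
We have $\sup_{M}|\nabla^{2}u|\leq CK$.
\end{theorem}

It suffices to bound $\lambda_{1}$ from above, because \eqref{trace} implies
\begin{equation}\label{H lambda}
|H|\leq C\big(\max\{\lambda_{1},0\}+\sqrt{K}\big).
\end{equation}
For unit vectors $V,X,Y$, the Ricci identities give
\begin{equation}\label{Ricci}
\begin{split}
(\nabla_{V}H)(X,Y)&=(\nabla_{X}H)(V,Y)+O(\sqrt{K}),\\
(\nabla^{2}_{V,V}H)(X,X)&=(\nabla^{2}_{X,X}H)(V,V)+O(|H|+\sqrt{K}).
\end{split}
\end{equation}
From the definition of $E$ we have $|E|\leq C\sqrt{K}$ and
\begin{equation}\label{E}
\begin{split}
(\nabla_{V}E)(X,Y)&=H(V,B(X,Y))+O(\sqrt{K}),\\
(\nabla^{2}_{V,V}E)(X,Y)&=(\nabla_{V}H)(V,B(X,Y))+O(|H|+\sqrt{K}).
\end{split}
\end{equation}
By Lemma \ref{structure}, the first and second derivatives of $h$ are $O(\cF)$.

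\subsection{The equation in a rotating frame}
Fix $x_{0}\in M$, with the frame $\{e_{\alpha}\}$ and the numbers $a_{\alpha}$ of Section \ref{prelim}.

\begin{lemma}\label{frame}
Let $V\in T_{x_{0}}M$ be a unit vector, and let $S$ be a skew-symmetric endomorphism of $T_{x_{0}}M$ which commutes with $J$. There are vectors $Y_{\alpha},Z_{\alpha}$ with
\begin{equation}\label{YZ}
|Y_{\alpha}-Se_{\alpha}|\leq C,\qquad |Z_{\alpha}-S^{2}e_{\alpha}|\leq C(1+|Se_{\alpha}|),
\end{equation}
where $C$ does not depend on $S$, such that
\begin{equation}\label{first}
\sum_{\alpha}a_{\alpha}\big[(\nabla_{V}W)(e_{\alpha},e_{\alpha})+2W(e_{\alpha},Y_{\alpha})\big]=dh(V)
\end{equation}
and
\begin{equation}\label{test a}
\begin{split}
\sum_{\alpha}a_{\alpha}\big[&(\nabla^{2}_{V,V}W)(e_{\alpha},e_{\alpha})+4(\nabla_{V}W)(e_{\alpha},Y_{\alpha})\\
&+2W(Y_{\alpha},Y_{\alpha})+2W(e_{\alpha},Z_{\alpha})\big]\geq\nabla^{2}h(V,V).
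\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The connection
\[
\widetilde{\nabla}_{X}Y=\tfrac12\big(\nabla_{X}Y-J\nabla_{X}(JY)\big)=\nabla_{X}Y-\tfrac12J(\nabla_{X}J)Y
\]
preserves both the metric and $J$. Let $\tau_{t}$ be its parallel transport along the Riemannian geodesic $\gamma(t)=\exp_{x_{0}}(tV)$. Then $e_{\alpha}(t)=\tau_{t}\,e^{tS}e_{\alpha}$ is a unitary frame at $\gamma(t)$. Let $Y_{\alpha}$ and $Z_{\alpha}$ be its first and second $\nabla$-derivatives at $t=0$. With $\Theta=\frac12J(\nabla_{\gamma'}J)$, they are
\[
Y_{\alpha}=(S+\Theta)e_{\alpha},\qquad
Z_{\alpha}=(S^{2}+2\Theta S+\Theta^{2}+\nabla_{\gamma'}\Theta)e_{\alpha}.
\]
This proves \eqref{YZ}. Now keep the $a_{\alpha}$ constant. By \eqref{eq}, \eqref{W} and Lemma \ref{support}, the function
\[
t\longmapsto\sum_{\alpha}a_{\alpha}W(e_{\alpha}(t),e_{\alpha}(t))-h(\gamma(t))
\]
has a minimum at $t=0$. The first and second derivative tests are \eqref{first} and \eqref{test a}.
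\end{proof}

\subsection{Lower bound for $L(|\nabla u|^{2})$}

\begin{lemma}\label{gradient}
At every point, $L(|\nabla u|^{2})\geq\cG-CK\cF$.
\end{lemma}

\begin{proof}
Take $S=0$ in \eqref{first}, and use \eqref{Ricci} and \eqref{E}. For every unit vector $V$ we get
\[
\Big|\sum_{\alpha}a_{\alpha}(\nabla_{\alpha}H)(e_{\alpha},V)+H(b,V)\Big|
\leq C\sum_{\alpha}a_{\alpha}\big(\sqrt{K}+|He_{\alpha}|\big).
\]
Therefore
\begin{align*}
L(|\nabla u|^{2})&=2\cG+2\sum_{\alpha}a_{\alpha}(\nabla_{\alpha}H)(e_{\alpha},\nabla u)+2H(b,\nabla u)\\
&\geq2\cG-C\sum_{\alpha}a_{\alpha}\big(K+\sqrt{K}\,|He_{\alpha}|\big)\geq\cG-CK\cF.\qedhere
\end{align*}
\end{proof}

\subsection{Lower bound for $L(\log\lambda_{1})$}
We state the bound for upper barriers, so the multiplicity of $\lambda_{1}$ plays no role.

\begin{proposition}\label{key}
Suppose that $\lambda:=\lambda_{1}(x_{0})\geq\sqrt{K}$. Let $\vp$ be smooth near $x_{0}$, with $\lambda_{1}\leq e^{\vp}$ and equality at $x_{0}$. Then at $x_{0}$, for every $\ve\in(0,1]$,
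\[
L\vp\geq-\ve\sum_{\alpha}a_{\alpha}\vp_{\alpha}^{2}
-\frac{C}{\ve}\Big(\cF+\frac{|\nabla\vp|^{2}}{\lambda^{2}}\,(K\cF+\cG)\Big),
\]
where $C$ is independent of $\vp$ and $\ve$.
\end{proposition}

\begin{proof}
Choose a unit vector $V$ at $x_{0}$ with $HV=\lambda V$. By \eqref{H lambda}, we have $|H|+\sqrt{K}\leq C\lambda$ at $x_{0}$. All errors will be measured by $r_{\alpha}=q_{\alpha}(p_{\alpha}+q_{\alpha})\geq1$, where
\[
p_{\alpha}=|d\vp(e_{\alpha})|+|d\vp(Je_{\alpha})|,\qquad
q_{\alpha}=1+\frac{|\nabla\vp|}{\lambda}\big(\sqrt{K}+|He_{\alpha}|+|HJe_{\alpha}|\big).
\]

\medskip\noindent{\bf Step 1.} \emph{Choice of the rotation.}
Define endomorphisms of $T_{x_{0}}M$ by
\begin{equation}\label{P S}
PX=-\tfrac12\big(d\vp(X)V-d\vp(JX)JV\big),\qquad S=P-P^{*}.
\end{equation}
The adjoint of $P$ is
\[
P^{*}X=-\tfrac12\big(\langle X,V\rangle\nabla\vp+\langle X,JV\rangle J\nabla\vp\big).
\]
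Both $P$ and $P^{*}$ commute with $J$ and have operator norm $\frac12|\nabla\vp|$. So Lemma \ref{frame} applies to $V$ and $S$, and provides vectors $Y_{\alpha},Z_{\alpha}$.

Clearly $|Pe_{\alpha}|\leq p_{\alpha}$. For every $X$ we have $|\langle X,V\rangle|=|\langle HX,V\rangle|/\lambda\leq|HX|/\lambda$. Taking $X=e_{\alpha}$ and $X=Je_{\alpha}$ gives $|P^{*}e_{\alpha}|\leq q_{\alpha}$. Thus $|Se_{\alpha}|\leq p_{\alpha}+q_{\alpha}$ and $\|S\|\leq|\nabla\vp|$, and \eqref{YZ} yields
\begin{equation}\label{sizes}
\begin{gathered}
|Y_{\alpha}-Pe_{\alpha}|\leq Cq_{\alpha},\qquad |Y_{\alpha}|\leq C(p_{\alpha}+q_{\alpha}),\\
|Y_{\alpha}|^{2}+|Z_{\alpha}|\leq C(1+|\nabla\vp|)(p_{\alpha}+q_{\alpha}).
\end{gathered}
\end{equation}
The two second derivative tests will share the expression
\[
T_{\alpha}=(\nabla^{2}_{e_{\alpha},e_{\alpha}}H)(V,V)+4(\nabla_{\alpha}H)(V,Y_{\alpha})+2H(Y_{\alpha},Y_{\alpha}).
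\]

\medskip\noindent{\bf Step 2.} \emph{The barrier bounds $\sum a_{\alpha}T_{\alpha}$ from above.}
Extend $V$ and $Y_{\alpha}$ by $\nabla$-parallel transport along $s\mapsto\exp_{x_{0}}(se_{\alpha})$, and put $X=V+sY_{\alpha}$. The function $e^{\vp}|X|^{2}-H(X,X)$ of $s$ is non-negative and vanishes at $s=0$. Since $HV=\lambda V$, the first derivative test gives
\begin{equation}\label{critical}
(\nabla_{\alpha}H)(V,V)=\lambda\vp_{\alpha}.
\end{equation}
The second derivative test gives
\[
T_{\alpha}\leq\lambda\big(\nabla^{2}\vp(e_{\alpha},e_{\alpha})+\vp_{\alpha}^{2}+4\vp_{\alpha}\langle V,Y_{\alpha}\rangle+2|Y_{\alpha}|^{2}\big).
\]
By \eqref{sizes}, replacing $Y_{\alpha}$ by $Pe_{\alpha}$ changes the bracket by $O(r_{\alpha})$. By \eqref{P S},
\begin{align*}
\vp_{\alpha}^{2}+4\vp_{\alpha}\langle V,Pe_{\alpha}\rangle+2|Pe_{\alpha}|^{2}
&=\vp_{\alpha}^{2}-2\vp_{\alpha}^{2}+\tfrac12\big(\vp_{\alpha}^{2}+d\vp(Je_{\alpha})^{2}\big)\\
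&=\tfrac12\big(d\vp(Je_{\alpha})^{2}-d\vp(e_{\alpha})^{2}\big).
\end{align*}
The sum of these terms with weights $a_{\alpha}$ is zero, because $a_{i}=a_{n+i}$. Hence
\begin{equation}\label{upper}
\sum_{\alpha}a_{\alpha}T_{\alpha}+\lambda\,d\vp(b)\leq\lambda L\vp+C\lambda\sum_{\alpha}a_{\alpha}r_{\alpha}.
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{The equation bounds $\sum a_{\alpha}T_{\alpha}$ from below.}
We put $W=H+E$ in the four terms of \eqref{test a}. For the first two, \eqref{Ricci}, \eqref{E} and \eqref{critical} give
\begin{align*}
(\nabla^{2}_{V,V}W)(e_{\alpha},e_{\alpha})
&=(\nabla^{2}_{e_{\alpha},e_{\alpha}}H)(V,V)+\lambda\,d\vp(B(e_{\alpha},e_{\alpha}))+O(\lambda),\\
(\nabla_{V}W)(e_{\alpha},Y_{\alpha})&=(\nabla_{\alpha}H)(V,Y_{\alpha})+O(\lambda|Y_{\alpha}|).
\end{align*}
For the last two,
\[
W(Y_{\alpha},Y_{\alpha})+W(e_{\alpha},Z_{\alpha})
=H(Y_{\alpha},Y_{\alpha})+O\big((\sqrt{K}+|He_{\alpha}|)(|Y_{\alpha}|^{2}+|Z_{\alpha}|)\big).
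\]
The definition of $q_{\alpha}$ gives $(\sqrt{K}+|He_{\alpha}|)(1+|\nabla\vp|)\leq C\lambda q_{\alpha}$. So by \eqref{sizes} all three errors are $O(\lambda r_{\alpha})$. Since $|\nabla^{2}h|\leq C\cF$, inequality \eqref{test a} becomes
\begin{equation}\label{lower}
\sum_{\alpha}a_{\alpha}T_{\alpha}+\lambda\,d\vp(b)\geq-C\lambda\sum_{\alpha}a_{\alpha}r_{\alpha}.
\end{equation}

\medskip
The left sides of \eqref{upper} and \eqref{lower} are the same. Therefore
\[
L\vp\geq-C\sum_{\alpha}a_{\alpha}q_{\alpha}(p_{\alpha}+q_{\alpha})
\geq-\frac{\ve}{4}\sum_{\alpha}a_{\alpha}p_{\alpha}^{2}-\frac{C}{\ve}\sum_{\alpha}a_{\alpha}q_{\alpha}^{2}.
\]
To finish, use $a_{i}=a_{n+i}$ once more to see that
\[
\sum_{\alpha}a_{\alpha}p_{\alpha}^{2}\leq4\sum_{\alpha}a_{\alpha}\vp_{\alpha}^{2},\qquad
\sum_{\alpha}a_{\alpha}q_{\alpha}^{2}\leq C\Big(\cF+\frac{|\nabla\vp|^{2}}{\lambda^{2}}(K\cF+\cG)\Big).\qedhere
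\]
\end{proof}

\begin{remark}
The flat case explains the choice \eqref{P S}. On $\mathbb{C}^{2}$, the holomorphic field $X=(1+cz_{2})\de_{z_{1}}-\bar{c}z_{1}\de_{z_{2}}$ generates isometries, so it preserves the operator $F$. On the $z_{2}$-axis, $\log|X|^{2}$ is harmonic near $0$, while its gradient at $0$ can be prescribed through $c$. Testing with $X$ instead of $\de_{z_{1}}$ thus absorbs the gradient of $\vp$ in that direction at no cost in the Laplacian.
\end{remark}

\subsection{Proof of Theorem \ref{C2}}
Let $A\geq1$ and $\kappa\in(0,1]$ be constants to be chosen, and put $\Lambda=\sup_{M}e^{-Au}$. Thus $1\leq e^{-Au}\leq\Lambda$. Until $A$ and $\kappa$ are fixed, $C$ does not depend on them. Let $x_{0}$ be a maximum point of the continuous function
\[
Q=\lambda_{1}\exp\Big(\frac{\kappa}{K}|\nabla u|^{2}+e^{-Au}\Big).
\]
Put $\lambda=\lambda_{1}(x_{0})$, and suppose that
\begin{equation}\label{large}
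\lambda\geq A\Lambda K/\kappa.
\end{equation}
Then Proposition \ref{key} applies at $x_{0}$ to
\[
\vp=\log Q(x_{0})-\frac{\kappa}{K}|\nabla u|^{2}-e^{-Au}.
\]
We have $\vp_{\alpha}=-\frac{2\kappa}{K}\langle He_{\alpha},\nabla u\rangle+Ae^{-Au}u_{\alpha}$. Together with \eqref{H lambda} and \eqref{large}, this gives
\[
\frac{|\nabla\vp|^{2}}{\lambda^{2}}\leq\frac{C\kappa^{2}}{K},\qquad
\sum_{\alpha}a_{\alpha}\vp_{\alpha}^{2}\leq\frac{8\kappa^{2}}{K}\cG+2A^{2}e^{-2Au}\sum_{\alpha}a_{\alpha}u_{\alpha}^{2}.
\]
So with $\ve=\frac12e^{Au(x_{0})}$, Proposition \ref{key} yields
\[
L\vp\geq-A^{2}e^{-Au}\sum_{\alpha}a_{\alpha}u_{\alpha}^{2}-Ce^{-Au}\Big(\cF+\frac{\kappa^{2}}{K}\cG\Big).
\]
On the other hand, Lemma \ref{gradient} and Proposition \ref{Lu} give
\begin{align*}
L\vp&=-\frac{\kappa}{K}L(|\nabla u|^{2})+Ae^{-Au}Lu-A^{2}e^{-Au}\sum_{\alpha}a_{\alpha}u_{\alpha}^{2}\\
&\leq-\frac{\kappa}{K}\cG+C\cF-A\delta e^{-Au}\cF+\frac{2RA\Lambda}{\lambda^{2}}\cG
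-A^{2}e^{-Au}\sum_{\alpha}a_{\alpha}u_{\alpha}^{2}.
\end{align*}
Comparing the two bounds, we find a uniform $C_{0}\geq1$, independent of $A$ and $\kappa$, such that
\[
(A\delta-C_{0})e^{-Au}\cF+(1-C_{0}\Lambda\kappa)\frac{\kappa}{K}\cG\leq\frac{2RA\Lambda}{\lambda^{2}}\cG.
\]
Choose $A=1+C_{0}/\delta$, and then $\kappa=1/(2C_{0}\Lambda)$. By Proposition \ref{C0}, the numbers $\Lambda$ and $1/\kappa$ are uniformly bounded. Since $\cG>0$ at $x_{0}$, we obtain
\[
\lambda^{2}\leq4RA\Lambda K/\kappa\leq4R\lambda.
\]
Whether or not \eqref{large} holds, we conclude that $\lambda\leq\max\{4R,A\Lambda K/\kappa\}\leq CK$. The exponential factor in $Q$ lies between $1$ and $e^{1+\Lambda}$, so $\lambda_{1}\leq CK$ on $M$. By \eqref{H lambda}, Theorem \ref{C2} follows. \qed

\section{Proof of Theorem \ref{main}}\label{final}

\subsection{A Liouville theorem}
In this subsection $\mathbb{C}^{n}$ carries its flat structure, with coordinates $z_{i}=x_{i}+\sqrt{-1}x_{n+i}$. The diagonal entries of $\ddbar v$ are $\Delta_{i}v=\frac12(\de_{i}^{2}+\de_{n+i}^{2})v$, where $\de_{\alpha}=\de/\de x_{\alpha}$.

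Call $v:\mathbb{C}^{n}\to\mathbb{R}$ a \emph{limit solution} if on each closed ball it is the uniform limit of smooth functions $v_{k}$ such that $\dist(\mu(\ddbar v_{k}),\de\Gamma)\to0$ uniformly on that ball. This class is preserved by translations, unitary changes of coordinates, addition of constants, multiplication by positive constants, and locally uniform limits.

\begin{proposition}\label{Liouville}
A limit solution $v$ with $\|v\|_{C^{1,1}(\mathbb{C}^{n})}<\infty$ is constant.
\end{proposition}

Here the norm includes $\sup|v|$. The statement is a special case of \cite[Theorem 20]{Sz}. The idea of comparing $v$ with an average of $v^{2}$ is due to Dinew--Ko{\l}odziej \cite{DK}. A supporting hyperplane is combined with the symmetry of the cone, as in Step 3 below, in the work of Fang--Ma--Wu \cite{FMW}. Those three proofs use induction on the dimension. We avoid it by first passing to an extremal limit of translates.

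\begin{proof}
Suppose that $v$ is not constant, and normalize it so that $\inf v=0$ and $\sup v=1$.

\medskip\noindent{\bf Step 1.} \emph{An extremal limit.}
Choose points $z',z''$ with $v(z'')^{2}>v(z')$. For a bounded function $w$ put
\[
\Psi_{w}(z)=\int_{\mathbb{C}^{n}}w(z+y)^{2}\rho(y)\,dy,
\]
where $\rho>0$ is a Gaussian probability density, concentrated so closely around $z''-z'$ that $\Psi_{v}(z')>v(z')$. Then $m=\sup(\Psi_{v}-v)>0$. Translate $v$ along a maximizing sequence and pass to a locally uniform limit. We get a limit solution $w$ with $0\leq w\leq1$ and $\|w\|_{C^{1,1}}<\infty$. By dominated convergence,
\begin{equation}\label{extremal}
\Psi_{w}-w\leq m\ \text{ on }\mathbb{C}^{n},\qquad \Psi_{w}(0)-w(0)=m>0.
\end{equation}
The function $\Psi_{w}$ is smooth. After a unitary change of coordinates, $\ddbar\Psi_{w}(0)$ is diagonal, with entries $d_{i}=\Delta_{i}\Psi_{w}(0)$.

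\medskip\noindent{\bf Step 2.} \emph{The vector $d$ is not in $\Gamma$.}
Let $\psi=\Psi_{w}-|z|^{4}$, so that $\psi-w$ has a strict maximum at $0$. Let $w_{k}$ approximate $w$ on $\overline{B}_{1}$ as in the definition. Then $\psi-w_{k}$ attains its maximum at points $\zeta_{k}\to0$, and $\ddbar w_{k}\geq\ddbar\psi$ at $\zeta_{k}$ for large $k$. If $d\in\Gamma$, then for large $k$ a ball of fixed radius around $\mu(\ddbar\psi(\zeta_{k}))$ lies in $\Gamma$. Since $\Gamma+\overline{\Gamma}_{n}\subset\Gamma$, the same holds for $\mu(\ddbar w_{k}(\zeta_{k}))$. This contradicts the choice of $w_{k}$.

\medskip\noindent{\bf Step 3.} \emph{The function $w$ is constant.}
Separating $d$ from the convex cone $\Gamma$, we find $c\in\mathbb{R}^{n}\setminus\{0\}$ with $c\cdot d\leq0$ and $c\cdot\nu\geq0$ for all $\nu\in\overline{\Gamma}$. In particular every $c_{i}\geq0$. By Schur's theorem, the vectors $(\Delta_{i}w_{k})_{i}$ of an approximating sequence have distance $o(1)$ from $\overline{\Gamma}$. As $\Gamma$ is symmetric, it follows that
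\begin{equation}\label{perm}
\sum_{i}c_{\pi(i)}\Delta_{i}w\geq0\qquad\text{for every permutation }\pi.
\end{equation}
This holds in the sense of distributions, and so almost everywhere. Since $w^{2}\in C^{1,1}$, we may differentiate twice under the integral defining $\Psi_{w}$:
\[
0\geq c\cdot d=\int_{\mathbb{C}^{n}}\Big(2w\sum_{i}c_{i}\Delta_{i}w
+\sum_{i}c_{i}\big((\de_{i}w)^{2}+(\de_{n+i}w)^{2}\big)\Big)\rho.
\]
Both terms in the integrand are non-negative. Hence $w$ is independent of $z_{i}$ whenever $c_{i}>0$.

If $c_{j}=0$, choose $i$ with $c_{i}>0$ and let $\pi$ exchange $i$ and $j$. Then \eqref{perm} reduces to $c_{i}\Delta_{j}w\geq0$. Each mollification of $w$ is therefore bounded and subharmonic in $z_{j}\in\mathbb{C}$, hence independent of $z_{j}$. The same follows for $w$.

Thus $w$ is a constant in $[0,1]$, and $\Psi_{w}-w=w^{2}-w\leq0$. This contradicts \eqref{extremal}.
\end{proof}

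\subsection{$C^{2}$ estimate}

\begin{proposition}\label{bounded}
We have $\|u\|_{C^{2}(M,\chi)}\leq C$.
\end{proposition}

\begin{proof}
By Proposition \ref{C0} and Theorem \ref{C2}, we only need to bound $K$. We rescale as in \cite{DK,Sz,CHZ}. Suppose that there are solutions $u_{k}$ with $K_{k}\to\infty$, whose data $\omega_{k},h_{k}$ obey common bounds and have the same $I,\delta,R$. Let $|\nabla u_{k}|$ be largest at $y_{k}$. Identify $T_{y_{k}}M$ with $\mathbb{C}^{n}$ by a unitary frame, and put
\[
v_{k}(z)=u_{k}\big(\exp_{y_{k}}(z/\sqrt{K_{k}})\big).
\]
On each fixed ball, the pullbacks of $K_{k}\langle\cdot,\cdot\rangle$ and $J$ converge smoothly to the flat structure. We have $|u_{k}|\leq C$, $|\nabla u_{k}|\leq\sqrt{K_{k}}$ and $|\nabla^{2}u_{k}|\leq CK_{k}$. So a subsequence of $v_{k}$ converges in $C^{1}_{\mathrm{loc}}$ to a function $v$ with
\[
\|v\|_{C^{1,1}(\mathbb{C}^{n})}\leq C,\qquad |Dv(0)|=1.
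\]
In \eqref{W} the tensor $E$ is $O(\sqrt{K_{k}})$. Hence, at corresponding points and uniformly on each ball,
\[
\mu(\ddbar v_{k})=K_{k}^{-1}\mu(\omega_{k}+\ddbar u_{k})+o(1),
\]
where the left side refers to the flat structure. By Lemma \ref{structure}, the first term on the right is within $C/K_{k}$ of $\de\Gamma$. Thus $v$ is a non-constant limit solution, contrary to Proposition \ref{Liouville}.
\end{proof}

\subsection{$C^{2,\alpha}$ estimate}
We use the Evans--Krylov theorem in Caffarelli's form.

\begin{theorem}[{\cite[Theorems 6.6 and 8.1]{CC}}]\label{EK}
Let $\Phi(N,x)$ be defined for real symmetric $m\times m$ matrices $N$ and $x\in B_{1}\subset\mathbb{R}^{m}$. Suppose that $\Phi$ is concave in $N$, that $|\Phi(0,0)|\leq C_{1}$, and that
\begin{gather*}
C_{1}^{-1}|N'|\leq\Phi(N+N',x)-\Phi(N,x)\leq C_{1}|N'|\quad\text{for }N'\geq0,\\
|\Phi(N,x)-\Phi(N,y)|\leq C_{1}(1+|N|)|x-y|.
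\end{gather*}
If $v\in C^{2}(B_{1})$ satisfies $\Phi(D^{2}v,x)=0$ and $|v|\leq C_{1}$, then $\|v\|_{C^{2,\beta}(B_{1/2})}\leq C_{2}$. Here $\beta\in(0,1)$ and $C_{2}$ depend only on $m$ and $C_{1}$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We reduce to Theorem \ref{EK} by extending the operator, as in \cite{Wang,TWWY}. Cover $M$ by finitely many coordinate balls $B_{1/2}$ such that each $\overline{B}_{1}$ carries a smooth unitary frame. In this frame the Hermitian matrix of $\omega_{u}$ is $\ell_{x}(D^{2}u)+U(x)$. The linear map $\ell_{x}$ depends smoothly on $x$, and sends each $N\geq0$ to a non-negative matrix with trace comparable to $|N|$. The matrix $U$ is affine in $Du$, so it has bounded $C^{1}$ norm by Proposition \ref{bounded}.

On Hermitian matrices with eigenvalues in $\Gamma$, the function $F$ is smooth and concave, with $DF>0$ (see \cite{CNS}). By Proposition \ref{bounded}, the matrix of $\omega_{u}$ stays in
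\[
\mathcal{K}=\{X:\ \mu(X)\in\Gamma,\ F(X)\in I,\ |X|\leq C\}.
\]
This set is compact because $\min I>\sup_{\de\Gamma}f$. The function
\[
\widetilde{F}(X)=\min_{X_{0}\in\mathcal{K}}\big(F(X_{0})+DF(X_{0})(X-X_{0})\big)
\]
is concave, Lipschitz and uniformly elliptic on all Hermitian matrices, and it equals $F$ on $\mathcal{K}$. So Theorem \ref{EK} applies to $u$ and
\[
\Phi(N,x)=\widetilde{F}\big(\ell_{x}(N)+U(x)\big)-h(x).
\]
It gives $\|u\|_{C^{2,\beta}(M)}\leq C$ for a uniform $\beta\in(0,1)$.

Finally, differentiate \eqref{eq} once. Each first coordinate derivative of $u$ solves a uniformly elliptic linear equation whose coefficients and right side are bounded in $C^{\beta}$. The interior Schauder estimate \cite[Theorem 6.2]{GT} bounds $u$ in $C^{3,\beta}(M)$, and hence in $C^{2,\alpha}(M)$ for every $\alpha\in(0,1)$.
\end{proof}

\end{document}
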